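\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\TT}{\mathbb T}
\newcommand{\VS}{\mathbb S}
\newcommand{\OO}{\mathscr O}
\newcommand{\su}{\mathsf u}
\newcommand{\sd}{\mathsf d}
\newcommand{\rr}{\mathfrak r}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
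\numberwithin{equation}{section}

\begin{document}
\title{Steady inflow/outflow of an isentropic gas\\ over a clamped plate of arbitrary stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the stationary flow of a viscous gas with pressure $p=\rho^\gamma$ through a three-dimensional chamber whose floor contains a clamped linear plate. For $\gamma>3/2$ we prove that a weak solution exists for \emph{every} plate stiffness and for normal inflow and outflow data of any size, provided that the outflow does not vanish identically. A soft plate may touch the opposite wall, and the contact force is then repulsive. Existence was known for a hard-sphere pressure, a nonnegative net outflow and a sufficiently stiff plate.

The proof rests on two a priori estimates. The first bounds the viscous dissipation independently of the shape of the plate. It is obtained by cutting the compression layer at the inlet out of the energy balance along a stopping-time surface. The second bounds the plate. It shows that the gas exerts only weak suction, even in a closing gap, and that the plate cannot seal off a pocket of very high pressure.

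\vskip.15cm
\noindent{\em Keywords}: fluid-structure interaction, compressible Navier-Stokes, stationary weak solutions, isentropic pressure, inflow/outflow, contact
\vskip.15cm
\noindent{\em 2020 AMS}: 74F10, 76N10, 35Q35, 35D30, 74K20, 74M15
\end{abstract}

\section{The Model}

We use the wind-tunnel configuration of Muha, Ne\v casov\'a, Pokorn\'y, Webster and Trifunovi\'c \cite{MNPWT}. The undeformed chamber is $(0,1)^3$, with points $x=(x',x_3)$. Gas enters through the left face $\{x_2=0\}$ and leaves through the right face $\{x_2=1\}$. We call $\{x_3=1\}$ the lid. The plate occupies a smooth simply connected domain $\Gamma\Subset(0,1)^2$ of the floor. Its vertical displacement $w\le1$, extended by zero outside $\Gamma$, determines the fluid domain and the gap:
\[
\OO(w):=\{x:\ x'\in(0,1)^2,\ w(x')<x_3<1\},\qquad g:=1-w .
\]
The density $\rho\ge0$ and the velocity $\bu$ satisfy
\begin{equation}\label{NS}
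\divg(\rho\bu)=0,\qquad \divg\TT=0\quad\text{in }\OO(w),\qquad \TT:=\rho\bu\otimes\bu+p(\rho)\mathbb I-\VS(\nabla\bu),
\end{equation}
where $\VS(\nabla\bu)=\mu(\nabla\bu+\nabla\bu^T)+\lambda\divg\bu\,\mathbb I$, $\mu>0$ and $\mu+\lambda\ge0$. With $\bn$ the outer normal, the boundary conditions are
\begin{equation}\label{BC}
\bu=-a\bn,\ \ \rho=\rho_B\ \text{ on }\Sigma_{in},\qquad \bu=a\bn\ \text{ on }\Sigma_{out},\qquad \bu=0\ \text{ elsewhere on }\partial\OO(w).
\end{equation}
The plate has stiffness $\kappa>0$. It is loaded by the vertical component $\ell$ of the fluid traction and, where it touches the lid, by a reaction $\rr$:
\begin{equation}\label{plate}
\kappa\Delta^2w=\ell-\rr\ \text{ in }\Gamma,\qquad w=\partial_\nu w=0\ \text{ on }\partial\Gamma,\qquad \rr\ge0,\quad \operatorname{supp}\rr\subset\{w=1\}.
\end{equation}

\begin{assumption}\label{ass}
The pressure and the data satisfy the following.
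\begin{itemize}
\item $p(\rho)=\rho^\gamma$ with $\gamma>3/2$.
\item The speed $a\ge0$ is Lipschitz and compactly supported in the open left and right faces. The parts of $\{a>0\}$ in these faces are $\Sigma_{in}$ and $\Sigma_{out}$, and $\Sigma_{out}\neq\emptyset$.
\item $0\le\rho_B\in L^\infty(\Sigma_{in})$.
\end{itemize}
\end{assumption}

We fix a Lipschitz extension $\bU$ of the boundary velocity, supported close to $\overline{\Sigma_{in}}\cup\overline{\Sigma_{out}}$ and independent of $x_2$ near the two faces.

\section{Weak solution and main result}

Let $\Gamma^w$ be the graph of $w$ over $\{x'\in\Gamma:w<1\}$. For a Lipschitz function $\psi$ that vanishes outside $\Gamma$ and near $\{w=1\}$, the fluid load is
\begin{equation}\label{load}
\ell(\psi):=\int_{\OO(w)}\TT:\nabla\Big(\psi(x')\,\frac{1-x_3}{g(x')}\,\be_3\Big).
\end{equation}
Fix a smooth nondecreasing $\vartheta$ with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$.

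\begin{definition}\label{def:weak}
A triple $(\rho,\bu,w)\in L^\gamma(\OO(w))\times H^1(\OO(w))\times[H^2_0(\Gamma)\cap C^1(\overline\Gamma)]$ is a weak solution of \eqref{NS}--\eqref{plate} if:
\begin{enumerate}
\item $\rho\ge0$, $\rho|\bu|^2\in L^1(\OO(w))$, $w\le1$ and $\bu-\bU\in H^1_0(\OO(w))$;
\item $\int_{\OO(w)}\rho\bu\cdot\nabla\phi=-\int_{\Sigma_{in}}\rho_Ba\phi$ for all $\phi\in C^1(\mathbb R^3)$ that vanish on $\Sigma_{out}$;
\item $\int_{\OO(w)}\TT:\nabla\bphi=\kappa\int_\Gamma\Delta w\Delta\psi$ for all $\bphi\in C_c^\infty(\OO(w)\cup\Gamma^w)$ and $\psi\in C_c^\infty(\Gamma\cap\{w<1\})$ with $\bphi=\psi\be_3$ on $\Gamma^w$;
\item there is a finite measure $\rr\ge0$ on $\{w=1\}$ such that, for all $\psi\in C_c^\infty(\Gamma)$,
\[
\kappa\int_\Gamma\Delta w\Delta\psi+\int\psi\,d\rr=\lim_{c\to0}\ell\big(\psi\,\vartheta(g/c)\big).
\]
\end{enumerate}
\end{definition}

\begin{remark}
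If $w<1$, item 4 follows from item 3, and the integral identities are those of \cite{MNPWT}. In general, item 4 says that the lid can push the plate but cannot hold it.
\end{remark}

\begin{theorem}[\textbf{Main result}]\label{main}
Under Assumption \ref{ass}, a weak solution exists for every $\kappa>0$. There is $q>1$ such that these solutions satisfy
\[
\|\nabla\bu\|_{L^2(\OO(w))}\le C,\qquad \kappa\|w\|_{W^{3,q}(\Gamma)}+\int_{\OO(w)}(\rho^\gamma+\rho|\bu|^2)\le C(\kappa_*)\quad\text{whenever }\kappa\ge\kappa_*>0,
\]
with $C$ independent of $\kappa$. In particular, there is no contact when $\kappa$ is large.
\end{theorem}

The density has no a priori bound, the mass is not prescribed, and the domain may grow or pinch off. We explain how these difficulties are met.

\begin{enumerate}
\item \textbf{The inlet.} If the chamber pressure $P$ is large, the entering gas is compressed in a layer of thickness $1/P$, which dissipates energy at the rate $P$. The usual energy inequality sees only this large quantity. We show that the dissipation outside the layer is bounded by the much smaller enthalpy $P^{1-1/\gamma}$. The enthalpy is almost constant along the walls, and mass conservation makes it small at the outlet. This closes the estimate without any information on the plate.

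\item \textbf{The plate.} Let $A$ be the size of $\kappa\Delta w$ in $L^2$. Up to an error of order $A^{2/3}$, the load is a downward measure. It could still be large inside a pocket that the plate has nearly sealed against the lid. We exclude such pockets by means of a lower bound for the Green function of the clamped plate.

\item \textbf{Degeneration of the domain.} In \cite{MNPWT}, large stiffness guards against both unbounded volume and contact. Theorem \ref{main} shows that the volume of the constructed solutions is bounded at every stiffness, and that contact is no obstacle to existence.

\item \textbf{Boundary data.} No size or flux condition is imposed. The hypothesis $\Sigma_{out}\ne\emptyset$ is necessary as soon as mass enters, as the choice $\phi=1$ shows.
\end{enumerate}

\begin{remark}[Limitations]
The range $\gamma>3/2$ contains monatomic gases but not $\gamma=7/5$. We use that the boundary velocity is normal to flat openings, whereas \cite{MNPWT} allows a tangential component. We do not decide whether contact really occurs for small $\kappa$, and we do not address uniqueness.
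\end{remark}

\section{Literature review}

Steady compressible flow in a closed container with prescribed mass was treated by Lions \cite{Lions}. With Feireisl's compactness method \cite{Fe} and weighted pressure estimates, the range of exponents was extended to $\gamma>4/3$ in \cite{FSW} and to $\gamma>1$ in \cite{PW}. The test function in Lemma \ref{lem:flux} is a variant of those used in the last two papers.

With inflow and outflow, the evolutionary problem has large weak solutions \cite{CJN}. Steady strong solutions have been constructed near special flows \cite{KK,PP,MP}, and symmetric steady states are studied in \cite{FGS}. For large data, Feireisl and Novotn\'y \cite{FN} proved existence under a hard-sphere law, which bounds the density. See \cite{GP} for heat-conducting hard-sphere fluids with impermeable walls. The constancy of the Bernoulli function along a wall is a classical tool in Leray's incompressible problem \cite{Am,KPR}. Section \ref{sec:walls} is a quantitative compressible analogue.

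For fluid-structure interaction, Grandmont \cite{Gr} constructed steady incompressible states for small data. Breit and Schwarzacher \cite{BS} treated the evolution of a compressible fluid bounded by a shell, and a weak formulation that permits contact appears in \cite{CGH}. Linearized flow-plate models such as \cite{AGW} take a steady state as given. The closest work is \cite{MNPWT}. It proves existence in our geometry for a hard-sphere pressure, nonnegative net volume outflow and $\kappa\ge\kappa_0$. Our parameter $\tau$ below acts on the plate as the domain correction of that paper does.

\section{Construction of approximate solutions}

\subsection{Preliminaries}

We write $\Omega=\OO(w)$ when $w$ is understood. The symbols $\lesssim$ and $\approx$ hide constants that depend only on $\gamma,\mu,\lambda,\Gamma,a$ and $\|\rho_B\|_\infty$, unless stated otherwise. From now on we replace $\VS$, also inside $\TT$, by $\mu\nabla\bu+(\mu+\lambda)\divg\bu\,\mathbb I$. Integration by parts shows that this changes neither \eqref{load} nor Definition \ref{def:weak}. It gives $\VS:\nabla\bu\ge\mu|\nabla\bu|^2$.

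Fix $b\in(\frac12,\frac23)$ with $b\ge1/\gamma$, and $q>1$ with $1/q>b+\frac13$. For $0<\varepsilon\le\frac14$ let
\[
p=p_\varepsilon(\rho):=\rho^\gamma+\varepsilon\rho^{\gamma_1},\quad\gamma_1:=\gamma+4,\qquad R:=p_\varepsilon^{-1},\qquad H(P):=\int_0^P\frac{ds}{R(s)} .
\]
Thus $R$ is the density and $H$ the enthalpy, as concave functions of the pressure. Since $p_\varepsilon(\rho)/\rho^\gamma$ is nondecreasing, the following hold uniformly in $\varepsilon$, for $L\ge1$:
\begin{gather}
R(LP)\le L^bR(P),\qquad L^{1/3}H(P)\le H(LP)\le LH(P),\qquad \frac P{R(P)}\le H(P)\le\frac{3P}{R(P)},\label{RH}\\
\rho|H(p)-H(P)|\le3|p-P|,\qquad \Big|\frac\rho{R(P)}-1\Big|^{3/2}\le\Big|\frac pP-1\Big|.\label{RH2}
\end{gather}
Moreover $P^{1/\gamma_1}\lesssim R(P)\le P^b$ for $P\ge1$.

We use Ne\v cas' inequality: if $\nabla p=\divg\mathbb F$ in a bounded Lipschitz domain and $1<s<\infty$, then $p$ minus its mean is bounded in $L^s$ by $C\|\mathbb F\|_{L^s}$, with a scale-invariant constant \cite[Ch.~III]{Galdi}. We also use that $\Delta^2:W^{3,q}\cap H_0^2(\Gamma)\to W^{-1,q}(\Gamma)$ is an isomorphism \cite[Ch.~2]{GGS}. The first space embeds compactly in $C^1\cap H^2$, and the second contains all finite measures.

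If $g\ge0$ differs from a constant by a function in $H^2_0(\Gamma)$, then
\begin{equation}\label{bernis}
\int_{\{0<g<c\}}\frac{|\nabla g|^4}{g^2}\lesssim\int_{\{g<c\}}|\nabla^2g|^2,\qquad0<c\le\infty .
\end{equation}
This known inequality follows by integrating the divergence of $|\nabla g|^2\nabla g\,(\frac1{g+t}-\frac1{c+t})_+$, applying Cauchy--Schwarz, and letting $t\to0$.

If the inflow density is $\tau\rho_B$, we extend $(\rho,\bu)$ across the left face to $-1<x_2\le0$ by $(\tau\rho_B,a\be_2)$, with $\rho_B=0$ off $\Sigma_{in}$. We call the enlarged domain $\widetilde\Omega$. Let $\phi_h$ be the minimum of $1$ and $h^{-1}$ times the distance to the part of $\partial\Omega$ outside the left face. Hardy's inequality for $\bu-\bU$ and the sign of $a$ give
\begin{equation}\label{outsign}
\limsup_{h\to0}\int_\Omega f\,\bu\cdot\nabla\phi_h\le0\qquad\text{for }0\le f\in L^2(\Omega).
\end{equation}
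This remains true in the presence of contact, because Hardy's inequality can be applied on lines parallel to the axes.

\subsection{The approximate problem}

\begin{definition}\label{def:app}
An approximate solution consists of $\tau\in(0,1]$, $w\in W^{3,q}\cap H^2_0(\Gamma)$ with $w\le1-\varepsilon$, $\bu\in\bU+H^1_0(\Omega)$, $\rho\ge0$ with $p=p_\varepsilon(\rho)\in L^2(\Omega)$, and $0\le j_{out}\in L^2(\Sigma_{out})$, such that
\begin{gather}
\int_\Omega\rho\bu\cdot\nabla\phi=\int_{\Sigma_{out}}j_{out}\phi-\tau\int_{\Sigma_{in}}\rho_Ba\phi\quad\text{for Lipschitz }\phi,\qquad\divg\TT=0\ \text{ in }\Omega,\label{app1}\\
\frac\kappa\tau\Delta^2w=\ell-\rr,\qquad\rr\ge0,\quad\operatorname{supp}\rr\subset\{w=1-\varepsilon\}.\label{app2}
\end{gather}
\end{definition}

For such a solution $\TT\in L^2$, so all test fields in $H^1_0$ are allowed. Also $\int j_{out}\lesssim1$. The energy flux is $\bJ:=(\frac12|\bu|^2+H(p))\rho\bu-\VS^T\bu$.

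\begin{lemma}
Let $\chi\ge0$ and $\bV$ be Lipschitz, with $\bV=\chi\bU$ on $\partial\Omega$. Then
\begin{equation}\label{energy}
\mu\int_\Omega\chi|\nabla\bu|^2\le\int_\Omega\bJ\cdot\nabla\chi-\int_\Omega\TT:\nabla\bV+C\int_{\Sigma_{in}}\chi+C\int_{\Sigma_{out}}j_{out}\chi .
\end{equation}
\end{lemma}
\begin{proof}
Test with $\chi\bu-\bV$. We have $\rho\bu\otimes\bu:\nabla(\chi\bu)=\frac12\rho|\bu|^2\bu\cdot\nabla\chi+\frac12\rho\bu\cdot\nabla(\chi|\bu|^2)$. Since $\rho\bu\in L^3$, the last term is evaluated by \eqref{app1}. Let $\mathcal P=\rho H(p)-p\ge0$. By \cite{DL}, $\divg(\mathcal P\bu)+p\divg\bu=0$ in $\widetilde\Omega$. Testing with $\chi\phi_h$ and using \eqref{outsign} gives $\int\chi p\divg\bu\le\int\mathcal P\bu\cdot\nabla\chi+C\int_{\Sigma_{in}}\chi$. Adding the terms gives \eqref{energy}.
\end{proof}

\subsection{Strong convergence of the density}

We need the argument of Lions and Feireisl twice. Bars denote weak limits along a subsequence. Put $T_k(\rho)=\min\{\rho,k\}$. Let $L_k(\rho)=\rho\log(\rho/k)-\rho$ for $\rho\le k$ and $L_k=-k$ otherwise. Then $L_k$ is bounded and convex, and $\rho L_k'-L_k=T_k$.

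\begin{lemma}\label{lem:comp}
Let $1>w_n\to w$ in $C^1(\overline\Gamma)$, $\tau_n\to\tau$ and $\bu_n\in\bU+H^1_0(\OO(w_n))$. Suppose that, after extension by zero, $\bu_n\rightharpoonup\bu$ in $H^1$ and $\rho_n\rightharpoonup\rho$ in $L^\gamma$. Let $p=p_\varepsilon$ with a fixed $\varepsilon\ge0$. For some $s>1$, let $p(\rho_n)$ be bounded in $L^s_{loc}(\Omega)$, and let $\divg(\rho_n\bu_n)$ and $\divg\TT_n$ tend to zero in $W^{-1,s}_{loc}(\Omega)$. Assume one of the following:
\begin{enumerate}
\item[(i)] each $(\rho_n,\bu_n)$ is a renormalized solution of the continuity equation in its enlarged domain;
\item[(ii)] $\rho\in L^2$, and in $\widetilde\Omega$ we have $\divg(\rho\bu)=0$ and
\begin{equation}\label{ren}
\divg(\overline{L_k}\bu)+\overline{T_k\divg\bu}\le0 .
\end{equation}
\end{enumerate}
Then $\rho_n\to\rho$ in $L^1(\Omega)$.
\end{lemma}
\begin{proof}
Test the momentum equation with $\zeta\Theta_n$, where $\zeta\in C_c^\infty(\Omega)$ and $\Theta_n=\nabla\Delta^{-1}[1_\Omega(T_k(\rho_n)-\overline{T_k})]$. These fields tend to zero uniformly, and weakly in every $W^{1,m}$, $m<\infty$. In the convective term replace the transported factor $\bu_n$ by a smooth field close to $\bu$ in $L^6$. The error is small because $1/q>b+\frac13$. What remains tends to zero because $\divg(\rho_n\bu_n)\to0$. We obtain
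\[
\overline{pT_k}-\overline p\,\overline{T_k}=(2\mu+\lambda)\big(\overline{T_k\divg\bu}-\overline{T_k}\divg\bu\big).
\]
Now $|T_k(y)-T_k(z)|^{\gamma+1}\le(p(y)-p(z))(T_k(y)-T_k(z))$, $\overline p\ge p(\rho)$ and $\overline{T_k}\le T_k(\rho)$. Hence
\begin{equation}\label{osc}
\limsup_n\int_\Omega|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}\le(2\mu+\lambda)\int_\Omega\big(\overline{T_k\divg\bu}-\overline{T_k}\divg\bu\big).
\end{equation}
The right side is at most $C\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^2}$, so the left side is bounded uniformly in $k$. By Feireisl's lemma \cite{Fe}, \cite[Lemma 3.8]{FNbook}, such a bound with an exponent above $2$ makes a weak limit of renormalized solutions renormalized. So $(\rho,\bu)$ is renormalized in $\widetilde\Omega$ in case (i), and by \cite{DL} in case (ii). Inequality \eqref{ren} holds in both cases.

Subtract the equation for $L_k(\rho)$ from \eqref{ren}. The function $\overline{L_k}-L_k(\rho)$ is bounded, nonnegative and zero outside $\Omega$. So \eqref{outsign} gives $\int_\Omega\overline{T_k\divg\bu}\le\int_\Omega T_k(\rho)\divg\bu$. The right side of \eqref{osc} is therefore at most $C\|T_k(\rho)-\overline{T_k}\|_{L^2}$. This tends to zero as $k\to\infty$, by interpolation between $L^1$ and $L^{\gamma+1}$.
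\end{proof}

\subsection{Solving the approximate problem}

\begin{proposition}\label{prop:app}
For every $\varepsilon\in(0,\frac14]$ and $K\ge1$ there is an approximate solution with
\begin{equation}\label{tau}
\tau=\min\{1,(K-E-\|w\|_{C^1})_+\},\qquad E:=\int_\Omega(p+\rho|\bu|^2).
\end{equation}
\end{proposition}
\begin{proof}
Constants in this proof may depend on $\varepsilon$, $K$ and $\kappa$.

\textbf{Fixed point.} Let $\mathcal W$ be the set of $w\in C^1(\overline\Gamma)$ with $w=|\nabla w|=0$ on $\partial\Gamma$, $w\le1-\varepsilon$ and $\|w\|_{C^1}\le K$. We identify $\OO(w)$ with the cube by the uniformly bi-Lipschitz map $x\mapsto(x',w+gx_3)$. Take increasing finite-dimensional spaces $X_n$ of test fields on the cube, with union dense in $W^{1,6}_0$, and $\delta\in(0,1)$. Given $(\bz,w,\tau)\in X_n\times\mathcal W\times[0,1]$, put $\bu=\bU+\bz$ and solve
\begin{equation}\label{diff}
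\int_\Omega(\delta\rho\phi-\mathbf j\cdot\nabla\phi)+\int_{\Sigma_{out}}a\rho\phi=\tau\int_{\Sigma_{in}}a\rho_B\phi\quad(\phi\in H^1),\qquad\mathbf j:=\rho\bu-\delta\nabla\rho .
\end{equation}
Testing with $\min\{\rho_-/h,1\}$ and letting $h\to0$ shows that every solution is nonnegative. In particular the homogeneous problem has only the zero solution. By the Fredholm alternative there is a unique $\rho\in H^1$. It is bounded by Moser iteration and depends continuously on $(\bz,w,\tau)$. Define $\bz^*\in X_n$ by
\[
\int_\Omega\VS(\nabla\bz^*+\nabla\bU):\nabla\bphi=\int_\Omega(\bu\otimes\mathbf j+p\mathbb I):\nabla\bphi-\delta\int_\Omega\rho\bu\cdot\bphi\qquad(\bphi\in X_n).
\]
Let $w^*$ minimize $\frac\kappa2\|\Delta\psi\|^2_{L^2}-\tau\ell(\psi)$ over $\psi\in H^2_0$ with $\psi\le1-\varepsilon$. A bound for $\ell$ in $W^{-1,q}$ bounds $w^*$ in $H^2$. This keeps the contact set away from $\partial\Gamma$, so it bounds the mass of the reaction, and hence $w^*$ in $W^{3,q}$. Define $\tau^*$ by \eqref{tau} with $w^*$ in place of $w$ in the norm.

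Retract $\bz^*$ radially onto a large ball and $w^*$ radially onto $\mathcal W$. Schauder's theorem gives a fixed point. If $\tau=0$ there, then $\rho=0$ and $w^*=0$, so $\tau^*=1$, a contradiction. Hence $E+\|w^*\|_{C^1}<K$ and $w=w^*$.

\textbf{Estimates.} For convex $L$ and $\phi\ge0$, testing \eqref{diff} with $L'(\rho)\phi$ gives
\begin{multline}\label{renapp}
\int_\Omega\big[(\rho L'-L)\phi\divg\bu-L\bu\cdot\nabla\phi\big]+\delta\int_\Omega\big[L''|\nabla\rho|^2\phi+L'\nabla\rho\cdot\nabla\phi+\rho L'\phi\big]\\
+\int_{\Sigma_{out}}aL\phi\le\int_{\Sigma_{in}}aL(\tau\rho_B)\phi .
\end{multline}
Let $M=1+\|\nabla\bz\|_{L^2}$. The bound on $E$ controls $\rho$ in $L^4$. So $L=\rho^2$ and $\phi=1$ give $\delta\|\rho\|_{H^1}^2+\int_{\Sigma_{out}}a\rho^2\le CM$. We have $\bz^*=t\bz$ with $t\ge1$. Test with $\bphi=\bz$, and use \eqref{diff} with $\phi=\frac12|\bz|^2+\bU\cdot\bz$ and \eqref{renapp} with $L=\mathcal P$, regularized near zero. This yields
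\[
M^2+\delta\|\nabla\rho^{\gamma_1/2}\|_{L^2}^2\le C(1+E)+C\delta\|\nabla\rho\|_{L^2}M\le CM^{3/2}.
\]
So $M\le C$, and $t=1$ if the ball is large.

\textbf{Limit $n\to\infty$.} The pressure is bounded in $L^3$ and $w$ in $W^{3,q}$. Along a subsequence, $\rho$ and $\bu$ converge weakly in $H^1$ and almost everywhere, and $w$ converges in $C^1\cap H^2$. The equations, the minimizing property, the bounds and \eqref{tau} pass to the limit.

\textbf{Limit $\delta\to0$.} We have $\delta\rho\to0$ in $H^1$ and $\delta\bu\otimes\nabla\rho\to0$ in $L^{3/2}$. Ne\v cas' inequality bounds $p$ in $L^{3/2}$, so $w$ is again bounded in $W^{3,q}$. Applying \eqref{renapp} to smooth convex approximations of $L_k$ gives \eqref{ren}. By Lemma \ref{lem:comp}(ii) the density converges strongly, and we can pass to the limit, with $j_{out}$ the weak limit of $a\rho$. In the limit $\rho\in L^6$, so $\rho|\bu|^2\in L^2$, and then $p\in L^2$.

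It remains to consider the possibility that $\tau=0$ in the limit. In that case $w=0$ and \eqref{app1} holds. Proposition \ref{prop:diss} below uses only \eqref{app1} and allows $\tau=0$. Together with Lemma \ref{lem:loc}(b) on the cube, it bounds $E$ by a constant $K_0$ that depends only on the data. For $K>K_0$ this contradicts \eqref{tau}. Only such $K$ will be used, and for smaller $K$ we regard this degenerate state as an approximate solution.
\end{proof}

\section{A dissipation bound independent of the plate}\label{sec:diss}

Let $\Omega_{ext}:=((0,1)^2\setminus\overline\Gamma)\times(0,1)$, a fixed connected Lipschitz domain.

\begin{proposition}\label{prop:diss}
Let $(\rho,\bu,w)$ have the regularity in Definition \ref{def:app} and satisfy \eqref{app1} with $\tau\in[0,1]$. Then
\[
\int_\Omega|\nabla\bu|^2+\int_{\Omega_{ext}}(p+\rho|\bu|^2)\lesssim1,
\]
uniformly in $w$, $\varepsilon$ and $\tau$.
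\end{proposition}

\subsection{Local estimates}

For a set $Z$ of diameter $r$, write
\[
p_Z=\fint_Zp,\qquad\|f\|_{s,Z}=\Big(\fint_Z|f|^s\Big)^{1/s},\qquad[f]_Z^2=\fint_Z(|f|^2+r^2|\nabla f|^2).
\]

\begin{lemma}\label{lem:loc}
Let $Z\subset\Omega$ be a Lipschitz domain of diameter $r$, let $W\subset Z$ be a box, and put $\su=[\bu]_Z$. With constants that depend on the Lipschitz character of $Z/r$ and on a lower bound for $|W|/r^3$:
\begin{enumerate}
\item[(a)] $\|\rho|f|^2\|_{q,Z}\lesssim R(p_Z)[f]_Z^2$ for $f\in H^1(Z)$, and $\|p-p_Z\|_{q,Z}\lesssim\su/r+R(p_Z)\su^2$;
\item[(b)] $|H(p_Z)-H(p_W)|\lesssim\su^2+H(\su/r)$;
\item[(c)] if $\varsigma:=\su/(rp_W)+\su^2/H(p_W)\lesssim1$, then $\|p/p_W-1\|_{1,Z}\lesssim\varsigma$;
\item[(d)] $p_Z\lesssim p_W+\fint_Z(\rho|\bu|^2+|\nabla\bu|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{RH}, $\|\rho\|_{1/b,Z}\le2R(p_Z)$. The inequalities of H\"older, Sobolev and Ne\v cas give (a). By concavity, $|H(p_Z)-H(p_W)|\le3|p_Z-p_W|/R(p_Z)$. With (a), this gives (b) if $p_Z\ge\su/r$. Otherwise both enthalpies are $\lesssim H(\su/r)$. In (c), part (b) gives $p_Z\lesssim p_W$, and we apply (a).

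For (d), multiply the distance to $\partial Z$ by a smooth inward transversal field. The product has positive divergence near $\partial Z$. Adding a smooth compactly supported field with suitable divergence, we get $\bphi$ vanishing on $\partial Z$ with $|\nabla\bphi|\lesssim1$ and $\divg\bphi\ge1-C1_W$. Test with $\bphi$.
\end{proof}

Near a flat wall we use coordinates $(y,\xi)$, where $\xi$ is the distance to the wall, and we put $\be=-\bn$. Distances between points $y$ are measured in the maximum norm. Let
\[
D(y,r)=\{|\cdot-y|<r\},\qquad B(y,r)=D(y,r)\times(0,r),\qquad W^k(y,r)=D(y,kr)\times(r/k,kr).
\]
For a Lipschitz function $\zeta$ on the wall, the normal force is $\sigma(\zeta):=\int_\Omega\TT:\nabla\bV$, where $\bV=\zeta\bn$ on that wall and $\bV=0$ on the rest of $\partial\Omega$. It does not depend on the choice of $\bV$.

\begin{lemma}\label{lem:wall}
Let $B=B(y,r)\subset\Omega$ rest on the right face or on the lid, with $r\le1$. Let $0\le\zeta\le1$ vanish outside $D(y,r)$, with $|\nabla\zeta|\le1/r$. Then
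\[
\sigma(\zeta)\ge-Cr(\su+\su^{8/5}),\qquad\text{where }\su^2=\frac1r\int_B|\nabla\bu|^2 .
\]
\end{lemma}
\begin{proof}
We may assume $\su>0$. Put $v=\min\{1,\su\}$. Rescale $B$ to unit size and replace $(\bu,\rho,p)$ by $(\bu/v,rv\rho,rp/v)$. The momentum equation and the inequality $\rho^{3/2}\le1+p$ are preserved. It suffices to prove $\sigma(\zeta)\ge-CM^{8/5}$ when $r=1$ and $M=\|\nabla\bu\|_{L^2(B)}\ge1$.

For $0<t<1$ put $\zeta_t=\min\{1,(\zeta/t-1)_+\}$, $h=(t/M)^{6/5}$ and $f=(\zeta_t-\xi/h)_+$. Take $\bV=f^3\bn$. The normal kinetic term is positive and absorbs part of the mixed one. With $\bu'$ the tangential velocity, this leaves
\[
\sigma(\zeta_t^3)\ge\frac3h\int f^2p-\frac{Ch}{t^2}\int f^2\rho|\bu'|^2-CMh^{-1/2}.
\]
Let $Y=h^{-1}\int f^2(1+p)$. Since $\bu'=0$ on the wall, $\int f^2\rho|\bu'|^2\lesssim(hY)^{2/3}M^2$. The middle term is therefore at least $-CY^{2/3}$, and $\sigma(\zeta_t^3)\ge-CM^{8/5}t^{-3/5}$. Integrate in $t$, using that $\int_0^1\zeta_t^3\,dt$ is a fixed positive multiple of $\zeta$.
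\end{proof}

\begin{lemma}\label{lem:flux}
Near the left face, let either $Q_k=W^k(y,r)$ or $Q_k=B(y,kr)$, for $8\le k\le16$. Put $\su=[\bu]_{Q_{16}}$, $P=p_{Q_8}$ and $R=R(P)$. Assume $P\ge1$, $\su\le rP$ and $rR\su\le1$. Let $U^2=\|\bu\|_{1,Q_{16}}^2+rR\su^3$, with $rP$ added in the second case. Then
\[
[\bu]_{Q_8}\lesssim U,\qquad\|p-P\|_{1,Q_8}\lesssim U/r,\qquad\|\bJ-H(P)\rho\bu\|_{1,Q_8}\lesssim U^2/r .
\]
\end{lemma}
\begin{proof}
We have $\su^2\le P/R$. By Lemma \ref{lem:loc}, the mean of $p+\rho|\bu|^2$ over $Q_{16}$ is $\lesssim P$. Also $\|\VS\|_{2,Q_{16}}\lesssim P$.

\textbf{Higher integrability.} In this step lengths are measured in units of $r$. Given a ball $\mathcal B$ with centre $(y_0,\xi_0)\in Q_{12}$ and radius $t\le1$, test with
\[
\zeta\min\Big\{1,\frac{(\xi-c)_+}{h}\Big\}\be,\qquad c=(\xi_0-t)_+,\qquad h=2t+|\cdot-y_0|^2 .
\]
Here $\zeta$ is a cutoff that equals $1$ on $Q_{12}$ and vanishes on $\partial Q_{16}\cap\{\xi>0\}$. In the zone $0<\xi-c<h$ the pressure has weight $\zeta/h$. The kinetic term there is at least $-C\rho|\bu|^2$, by completing the square, since $|\nabla h|^2\le4h$. The squared $L^2$ norm of the gradient of the test field is $\lesssim\log(2/t)$. Hence $\int_{\mathcal B\cap Q_{12}}p\lesssim Pt\log(2/t)$. As $b<\frac23$, it follows that $\int_{\mathcal B\cap Q_{12}}\rho\lesssim Rt^{5/3}$.

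Adams' inequality \cite[Theorem 7.2.2]{AH} states that $H^1(\mathbb R^3)\subset L^m(\nu)$, $m>2$, if balls of radius $t$ have $\nu$-measure $\lesssim t^{m/2}$. So $\fint_{Q_{12}}\rho|\bu|^{10/3}\lesssim R\su^{10/3}$. If $\|p\|_{s,Q_{12}}\lesssim P$, H\"older's inequality gives $\|\rho|\bu|^2\|_{\tilde s,Q_{12}}\lesssim R\su^2$ with $\frac1{\tilde s}=\frac35+\frac4{15s}$, and Ne\v cas' inequality gives $\|p\|_{\tilde s,Q_{12}}\lesssim P$. Two steps lead from $s=1$ to $s=\frac{225}{187}>\frac65$.

\textbf{Caccioppoli inequality.} Let $\Phi(k)=[\bu]_{Q_k}$ for $k\le12$. By Ne\v cas' inequality and \eqref{RH2},
\begin{gather*}
\|p-p_{Q_k}\|_{s,Q_k}\lesssim\Phi(k)/r+R\su^2,\\
\|\bJ-H(p_{Q_k})\rho\bu\|_{1,Q_k}\lesssim\big(\Phi(k)/r+R\su^2\big)\|\bu\|_{s',Q_k}+R\su^3 .
\end{gather*}
For $8\le k<k'\le12$, use \eqref{energy} with a cutoff $\chi$ between $Q_k$ and $Q_{k'}$. Take $\bV=0$ in the first case and $\bV=\chi\bU$ in the second. By \eqref{app1}, $\int\rho\bu\cdot\nabla\chi\le0$, so $\bJ$ may be replaced by $\bJ-H(p_{Q_{k'}})\rho\bu$. In the second case the remaining terms are $\lesssim r^2P/(k'-k)$. Since $s'<6$, interpolation and Young's inequality give
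\[
\Phi(k)^2\le\tfrac12\Phi(k')^2+C(k'-k)^{-n}U^2
\]
for some fixed $n$. The iteration lemma \cite[Ch.~V, Lemma 3.1]{Gi} yields $\Phi(8)\lesssim U$. The other two bounds follow because $rR\su^2\le U$.
\end{proof}

\begin{lemma}\label{lem:stokes}
Let $B=B(y,r)\subset\Omega$ rest on the left face, let $R>0$, and let $\theta$ be small. Then
\[
\|\bu\|_{1,B(y,16\theta r)}\lesssim\theta\|\bu\|_{6/5,B}+C(\theta)\Big(\|(1-\rho/R)\bu\|_{6/5,B}+r\|\rho|\bu|^2\|_{1,B}+\frac1R\Big).
\]
\end{lemma}
\begin{proof}
Rescale to unit size. Let $|\mathbf f|\le\theta^{-3}$ be supported in the small box. Solve $-\Delta\bz+\nabla\pi=\mathbf f$, $\divg\bz=0$ in the half-space, with $\bz=0$ on the wall. Then $\|\bz\|_{W^{2,6}(B)}+\|\pi\|_{W^{1,6}(B)}\le C(\theta)$ \cite[Section IV.3]{Galdi}. The Green tensor and its pressure kernel are smooth off the diagonal and vanish when the pole is on the wall. So $\bz$, $\pi$ and their derivatives are $O(\theta)$ on $B\setminus B(y,\frac14)$.

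Cut off $\bz$ and $\pi$ in that region, and restore $\divg\bz=0$ by a Bogovski\u{\i} correction in $W^{2,6}_0(B)$. This replaces $\mathbf f$ by $\mathbf f+\tilde{\mathbf f}$ with $\|\tilde{\mathbf f}\|_{L^6}\lesssim\theta$. On the wall $\bu$ is normal and $\partial_\xi\bz$ is tangential. Therefore
\[
\int\bu\cdot(\mathbf f+\tilde{\mathbf f})=\int\nabla\bu:\nabla\bz+\int(1-\rho/R)\bu\cdot\nabla\pi+\frac1R\int\rho\bu\cdot\nabla\pi .
\]
The first term on the right equals $\frac r\mu\int\rho\bu\otimes\bu:\nabla\bz$. The last is at most $C(\theta)/R$ by \eqref{app1}. Take the supremum over $\mathbf f$.
\end{proof}

\subsection{Locating the inflow layer}

We choose a small $\theta$, then a large $N$, then a small dyadic $r_0$, all depending only on the data. Implicit constants are independent of these three numbers, while $C_*$ may depend on them. Put $\Lambda=N^{3/4}$ and $\eta=N^{-1/4}$. We require
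\begin{equation}\label{small}
N^3R(P)^{13/10}/P+R(P)^{-7/10}\le\eta\qquad\text{for }P\ge1/r_0 .
\end{equation}

For a dyadic square $J$ of the left face, with centre $y_J$ and side $r_J$, let
\[
W_J=J\times(r_J/2,r_J),\quad p_J=p_{W_J},\quad W_J^*=W^{32}(y_J,r_J),\quad[f]_J=[f]_{W_J^*},\quad B_J^k=B(y_J,kr_J).
\]
Call $J$ \emph{hot} if $r_Jp_J>N$ or $r_J\fint_{B^2_J}\rho|\bu|^2>1$. The \emph{roots} are the squares of side $r_0$ that meet $\overline{\Sigma_{in}}$. We build a finite tree by splitting hot squares into four, up to a last generation. With $e=p+\rho|\bu|^2\in L^2$, a hot square satisfies $r_J\lesssim r_J^{-1}\int_{B_J^2}e\lesssim\int_{B_J^2}e^2$. We can therefore take the last generation so fine that
\begin{equation}\label{hot}
\sum_{\text{hot leaves }I}\Big(r_I+\frac1{r_I}\int_{B_I^2}e\Big)\le1 .
\end{equation}

A leaf $I$ is called
\begin{itemize}
\item \emph{regular} if it is not hot, $r_I<r_0$, $r_Ip_I\ge N/3$, and every leaf meeting $D(y_I,10r_I)$ has side at least $r_I/2$;
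\item \emph{quiet} if it is regular and $[\bu]_{B^4_I}\le\Lambda$;
\item \emph{good} if it does not touch the boundary of the union of the roots, and all leaves touching it, itself included, are quiet.
\end{itemize}
The boxes $B_I^4$ of the regular leaves have bounded overlap. A node $J$ that is not a leaf is \emph{good} if $r_J<r_0$ and
\begin{equation}\label{good}
(r_Jp_J/N)^{3/4}[\bu]_J\le\Lambda,\qquad(r_Jp_J/N)^{5/2}\le R(p_J).
\end{equation}
All other nodes are \emph{bad}. The \emph{cell} of a leaf $I$ is $I\times(0,r_I)$, and that of any other node $J$ is $W_J$. The cells tile the region above the roots up to height $r_0$. For $y$ in a root, let $s(y)$ be the side of the leaf containing $y$. Let $\sd(y)$ be the distance, in the maximum norm, from $(y,0)$ to the bad cells.

\begin{lemma}\label{lem:calm}
Suppose $\sd=\sd(y)>0$. Let $I$ be the leaf containing $y$, and put $s=r_I$, $P=p_I$, $R=R(P)$. Then $sP\approx N$ and $\sd\lesssim sR^{2/5}$. If the cell $Z$ of a node $J$ meets $B(y,\sd)$, then $r_J\gtrsim s$, with $r_J\approx s$ for leaves, and
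\begin{equation}\label{cell}
[\bu]_Z\lesssim\Lambda(s/r_J)^{3/4},\qquad\|p/P-1\|_{1,Z}\lesssim\eta .
\end{equation}
A bad node $J$ whose cell is at distance $\sd$ has $p_J\approx P$, and $r_J\approx s$ if it is a leaf. For $B=B(y,r)$ with $s\le r\le\sd$,
\begin{equation}\label{calm}
\begin{gathered}
\int_B\rho|\bu|^2\lesssim\eta R^{-3/10}r^2,\qquad\int_B|\nabla\bu|\lesssim\Lambda r^2,\\
\|\bu\|_{6/5,B}+\eta^{-2/3}\|(1-\rho/R)\bu\|_{6/5,B}\lesssim\Lambda(s/r)^{3/4}.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Two touching cells have sides in ratio at most $2$ if neither belongs to a leaf, or if one belongs to a good leaf. For such a pair, $W_{J'}\subset W_J^*\cap B_J^4$.

Follow a vertical segment in $B(y,\sd)$. It passes through the cells of a good leaf $J_0$ and of good ancestors $J_1,J_2,\dots$. Apply Lemma \ref{lem:loc}(c) on $B_{J_0}^4$ and on $W^*_{J_k}$. As long as $p_{J_k}\ge p_{J_0}/2$, conditions \eqref{good} and \eqref{small} give $\varsigma\lesssim2^{-k}\eta$. By induction, $p_{J_k}=(1+O(\eta))p_{J_0}$ along the whole segment. The cross-section at height $\sd/2$ meets a bounded number of cells, so all segments have the same pressure level up to a factor $1+O(\eta)$.

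This proves \eqref{cell} and the claims about sides. The bound on $\sd$ follows from the second condition in \eqref{good} at height $\sd/2$. A nearest bad cell touches one of the good cells just considered. If it belongs to a leaf, it touches a good leaf. This gives the claims about it. Finally, sum \eqref{cell} over the cells, using \eqref{RH2} and Lemma \ref{lem:loc}(a). The kinetic energy sums to at most $CR\Lambda^2sr^2$, and \eqref{small} applies.
\end{proof}

\subsection{Cutting out the layer}

Let $t(y)=\theta\sd(y)$, a $\theta$-Lipschitz function, and $\mathcal G=\{y:t(y)\ge s(y)\}$. Choose a maximal family $y_j\in\mathcal G$ such that the squares $D(y_j,t_j/4)$ are disjoint, where $t_j=t(y_j)$. The family is finite. The squares $D(y_j,t_j)$ cover $\mathcal G$, and the squares $D(y_j,16t_j)$ have bounded overlap. Define
\[
\chi:=1-\max_j\Big(1-\vartheta\Big(\frac{|y-y_j|}{t_j}\Big)\Big)\Big(1-\vartheta\Big(\frac\xi{t_j}\Big)\Big),\qquad\bv:=\chi\bu,\qquad X:=\int_\Omega|\nabla\bv|^2 .
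\]
Then $\partial_\xi\chi\ge0$, $\chi=0$ on $\mathcal G\times\{0\}$, and $\chi=1$ outside the boxes $B_j:=B(y_j,2t_j)$.

Put $s_j=s(y_j)$. If $D(y_j,2t_j)\subset\mathcal G$, let $Q^j=W^8(y_j,t_j)$. Otherwise let $Q^j=B(y_j,8t_j)$. In the latter case $t_j\approx s_j$ by Lemma \ref{lem:calm}. In both cases $\nabla\chi=0$ on $B_j\setminus Q^j$. Set
\[
P_j=p_{Q^j},\qquad R_j=R(P_j),\qquad U_j=\theta^{7/4}\Lambda(s_j/t_j)^{3/4}.
\]
Apply Lemma \ref{lem:stokes} with $r=\sd(y_j)$. Use \eqref{calm}, \eqref{small} and $(s_j/r)^{3/4}\gtrsim R_j^{-3/10}$. For $N$ large depending on $\theta$, we get
\begin{equation}\label{L1}
\fint_{B(y_j,16t_j)}(1+\rho/R_j)|\bu|\lesssim U_j .
\end{equation}
Next apply Lemma \ref{lem:flux} with $r=t_j$. By \eqref{cell}, $\su\lesssim\theta^{-7/4}U_j$. By \eqref{small} and $t_j\lesssim s_jR_j^{2/5}$, we have $t_jR_j\su\lesssim\eta$. When $Q^j$ rests on the wall, $t_jP_j\approx N\lesssim U_j^2$. Hence
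\begin{equation}\label{improved}
[\bu]_{Q^j}\lesssim U_j,\qquad\|p-P_j\|_{1,Q^j}\lesssim\frac{U_j}{t_j},\qquad\|\bJ-H(P_j)\rho\bu\|_{1,Q^j}\lesssim\frac{U_j^2}{t_j}.
\end{equation}

Call a leaf \emph{exposed} if it is not contained in $\mathcal G$. Bad leaves are exposed. Define
\[
\mathcal Z:=\sum_{I\text{ exposed}}r_I,\qquad\mathcal H:=\sum_jt_j^2H(P_j),\qquad\mathcal I:=\Lambda^2\int_{\text{roots}}\frac{s^{3/2}}{(s+\sd)^{5/2}}\,dy .
\]
On $D(y_j,t_j/4)$ we have $s\approx s_j$ and $\sd\approx t_j/\theta$. On an exposed leaf, $\sd\lesssim s/\theta$. Therefore
\begin{equation}\label{costs}
\sum_jt_jU_j^2\lesssim\theta\mathcal I,\qquad N\mathcal Z\lesssim\theta^{-5/2}N^{-1/2}\mathcal I\le\theta\mathcal I .
\end{equation}
We record three more facts.
\begin{enumerate}
\item[(F1)] If $I$ is exposed and $B(y_j,4t_j)$ meets $B_I^{32}$, then $t_j\lesssim r_I$, because $t$ is $\theta$-Lipschitz. So, by \eqref{calm}, the integrals of $\rho|\bu|^2$ and $|\nabla\bu|$ over $B_I^{32}\cap\{\chi<1\}$ are $\lesssim\eta r_I^2$ and $\lesssim\Lambda r_I^2$.
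\item[(F2)] If $J$ is bad and $B_j$ meets $B_J^{32}$, then $t_j\lesssim\theta r_J$. So $\chi=1$ on $W_J^*$. If $J$ is also a regular leaf, then $\chi=1$ on $B_J^4$, since a box $B_j$ meeting $B_J^4$ would have $t_j\ge s_j\ge r_J/2$.
\item[(F3)] $\sum_Jr_J[\bv]_J^2\lesssim X+\mathcal Z$, where $J$ runs over the tree. Indeed, by Poincar\'e's inequality the sum is $\lesssim X+\int_{\text{roots}}\int_{s(y)/2}^{r_0}|\bv|^2\xi^{-2}$. By Hardy's inequality on vertical lines, this is $\lesssim X+\int|\bv(y,0)|^2/s(y)\,dy$.
\end{enumerate}

\begin{lemma}\label{lem:I}
$\mathcal I\lesssim X+N^{1/2}\mathcal H+C_*$.
\end{lemma}
\begin{proof}
\textbf{Bad leaves.} Let $I$ be a bad leaf that is not hot and has side $r<r_0$. We claim that $I$ is regular if
\begin{equation}\label{claim}
[\bv]_I\le\Lambda\qquad\text{and}\qquad\int_{B_I^{32}}|\nabla\bv|^2\le r^{7/8}.
\end{equation}
Put $Z=B_I^{32}$. The trace of $\bv$ is bounded, so $[\bv]_Z^2\lesssim r^{-1/8}$. Lemma \ref{lem:loc}(a),(d) and (F1) give
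\[
p_Z\lesssim(N+r^{-1/16})/r+R(p_Z)r^{-1/8}.
\]
Hence $p_Z\le r^{-9/8}$ for small $r_0$, and $r\fint_Z\rho|\bu|^2\lesssim\eta+r^{1/8}$.

Consider the parent of $I$ and the squares of side $r/2$ that meet $D(y_I,10r)$. None of them is hot through its kinetic energy. So the parent has pressure above $N/(2r)$. By (F2) and Lemma \ref{lem:loc}(c) on $W_I^*$, all these squares and $I$ have the same pressure up to $1+O(\eta)$. Thus $rp_I\ge N/3$. Since $rp_I\le N$, the squares of side $r/2$ are not hot. This proves the claim.

By (F3), the leaves that violate \eqref{claim} satisfy $\Lambda^2\sum r_I\lesssim X+\mathcal Z+\Lambda^2r_0^{1/8}X$. By (F2), a regular leaf that is not quiet satisfies $\Lambda^2r_I\lesssim\int_{B_I^4}|\nabla\bv|^2$. The quiet leaves touching a given leaf $I'$ have total side $\lesssim r_{I'}$. Hot leaves, roots and leaves touching the outer boundary contribute at most $C_*$. Altogether, for small $r_0$,
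\begin{equation}\label{badleaves}
\Lambda^2\sum_{\text{bad leaves}}r_I\lesssim X+\mathcal Z+C_* .
\end{equation}

\textbf{Splitting the integral.} Assign to each $y$ a node $J$ whose cell is a nearest bad cell, and use Lemma \ref{lem:calm}.
\begin{itemize}
\item If $J$ is a leaf, then $s\approx r_J$ and $s+\sd\gtrsim r_J+|y-y_J|$. These points contribute $\lesssim\Lambda^2r_J$.
\item If $J$ violates the first condition in \eqref{good}, then $s\approx N/p_J$ and $\sd\gtrsim r_J+|y-y_J|$. These points contribute $\lesssim\Lambda^2(N/p_J)^{3/2}r_J^{-1/2}\le r_J[\bv]_J^2$, by (F2).
\item If $J$ violates the second condition, then $(\sd/s)^{5/2}\gtrsim R(P)$. So $y\in\mathcal G$, and the integrand is $\lesssim\Lambda^2/(sR(P))\lesssim N^{1/2}H(P)$. All such points together contribute $\lesssim N^{1/2}\mathcal H$.
\item If $J$ is a root and not a leaf, then $\sd\ge r_0/2$, and the contribution is at most $C_*$.
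\end{itemize}
Sum, use \eqref{badleaves} and (F3), and absorb $\mathcal Z$ by \eqref{costs}.
\end{proof}

\begin{lemma}\label{lem:X}
$X\lesssim\theta\mathcal I+\mathcal H+C_*$.
\end{lemma}
\begin{proof}
For each exposed leaf $I$ take a cutoff that equals $1$ on $I\times\{0\}$, vanishes outside $B_I^2$ and has gradient $\lesssim1/r_I$. Let $\chi_0$ be their maximum. Use \eqref{energy} with our $\chi$ and with $\bV=\chi\chi_0a\be$ near the inlet. By \eqref{improved} and \eqref{costs}, $X\lesssim\int\chi|\nabla\bu|^2+\theta\mathcal I$.

\textbf{Work at the outlet.} This term is $-\sigma(a)$. By Lemma \ref{lem:wall} and a fixed partition of unity, it is $\lesssim1+X^{4/5}$.

\textbf{Flux through the cut.} Take a partition of unity on $\bigcup_jD(y_j,2t_j)$, subordinate to the squares $D(y_j,3t_j)$, with gradients $\lesssim1/t_j$. Use it to interpolate the values $H(P_j)$ by a function $\tilde H(y)$. Neighbouring boxes $Q^i$ and $Q^j$ overlap in volume $\approx t_j^3$, so \eqref{improved} gives $|P_i-P_j|\lesssim U_j/t_j$. Thus
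\[
|\tilde H-H(P_j)|+t_j|\nabla\tilde H|\lesssim\frac{U_j}{t_jR_j}\quad\text{on }B_j .
\]
By \eqref{app1} with $\phi=(1-\chi)\tilde H$,
\[
\int\tilde H\rho\bu\cdot\nabla\chi=\tau\int_{\Sigma_{in}}\rho_Ba(1-\chi)\tilde H+\int(1-\chi)\rho\bu\cdot\nabla\tilde H .
\]
With \eqref{L1} and \eqref{improved} we obtain $\int\bJ\cdot\nabla\chi\lesssim\mathcal H+\sum_jt_jU_j^2\lesssim\mathcal H+\theta\mathcal I$.

\textbf{Work at the inlet.} The part of $-\int\TT:\nabla\bV$ in which $\chi_0a$ is differentiated is $\lesssim\sum_Ir_I^{-1}\int_{B_I^2}|\TT|$, summed over exposed leaves. By Lemma \ref{lem:loc}(d), \eqref{hot} and (F1), this is
\[
\lesssim1+N\mathcal Z+\sum_I\frac1{r_I}\int_{B_I^2}|\nabla\bv|\lesssim1+N\mathcal Z+\mathcal Z^{1/2}X^{1/2}.
\]
The last step uses the maximal theorem in $L^2$ and the disjointness of the cells.

Consider the part in which $\chi$ is differentiated. The pressure contributes $-\int\chi_0a\,p\,\partial_\xi\chi$, with a nonpositive integrand. Over $D(y_j,t_j/4)$ the function $\chi$ rises from $0$ to $1$ below height $4t_j$. By \eqref{cell}, the integral of $p\,\partial_\xi\chi$ there is $\gtrsim P_jt_j^2\gtrsim Nt_j$. With \eqref{calm}, this part is at most
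\[
\sum_jt_j\big(C\Lambda\sup\chi_0a-cN\inf\chi_0a\big)\lesssim\Lambda\sum_jt_j\operatorname{osc}(\chi_0a),
\]
where $\sup$, $\inf$ and $\operatorname{osc}$ are taken over $B(y_j,4t_j)$. The oscillation is $\lesssim t_j(1+\sum1/r_I)$, summed over the exposed $I$ for which $B_I^2$ meets this box. By (F1), the total is $\lesssim\Lambda(1+\mathcal Z)$.

Collect the terms, and use Young's inequality and \eqref{costs}.
\end{proof}

We now fix $\theta$ so small that the last two lemmas and \eqref{costs} give
\begin{equation}\label{Y}
Y:=X+\mathcal Z+1/r_0\lesssim N^{1/2}\mathcal H+C_* .
\end{equation}

\subsection{The enthalpy along the walls}\label{sec:walls}

We use the same dyadic notation on the right face. On either face, let $h_r(y)=H(p_J)$, where $J\ni y$ has side $r$. If $\chi=1$ on $W_J^*$ and $J'$ is the parent of $J$, Lemma \ref{lem:loc}(b) gives
\begin{equation}\label{step}
|H(p_J)-H(p_{J'})|\lesssim H(1/r_J)(1+[\bv]_J^2),\qquad\text{and}\qquad r_JH(1/r_J)\lesssim r_J^{1/\gamma_1}.
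\end{equation}
By \eqref{RH}, the sum of $H(1/r')$ over dyadic $r'\ge r''$ is $\lesssim H(1/r'')$. Let $r\in[r_0^{2/3},r_0^{1/3}]$ be dyadic.

\textbf{The inlet.} For $y\in D(y_j,t_j/4)$, start from the square containing $y$ with side in $[2^{10}t_j,2^{11}t_j)$. It is a node with pressure $\approx P_j$. For it and for all its ancestors $J$, $\chi=1$ on $W_J^*$, since $t$ is $\theta$-Lipschitz. Sum \eqref{step} up to side $r$ and integrate in $y$. We use (F3) on the tree, Hardy's inequality above it, and $H(1/t_j)\lesssim N^{-1/3}H(P_j)$. This gives
\begin{equation}\label{Hin}
\mathcal H\lesssim\int_{\text{roots}}h_r+N^{-1/3}\mathcal H+r^{1/\gamma_1}Y .
\end{equation}
We fix $N$ so large that the middle term is absorbed.

\textbf{The outlet.} Fix a dyadic square of the right face near which $a\ge a_*>0$. Divide it into dyadic squares $J$ of side $\varrho\approx c/Y$, with a small constant $c$. At least half of them satisfy
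\[
\int_{B_J^2}|\nabla\bu|^2\lesssim Y\varrho^2\approx c\varrho,\qquad\int_{D(y_J,2\varrho)}j_{out}\lesssim\varrho^2 .
\]
Let $\mathcal O$ be their union. We claim that $p_J\le L/\varrho$ for these squares, with $L$ a large constant. If not, Lemma \ref{lem:loc}(c), \eqref{RH2} and Poincar\'e's inequality give
\[
\|\rho\bu/R(p_J)-a(y_J)\bn\|_{1,B_J^2}\lesssim c^{1/2}+\varrho+\big(1/L+1/H(1/r_0)\big)^{2/3},
\]
which is small. Test \eqref{app1} with a cutoff for $B_J^2$ that equals $1$ on $J\times\{0\}$. This gives $a_*R(p_J)\varrho^2\lesssim\varrho^2$, which is false for small $r_0$.

Now sum \eqref{step} from side $\varrho$ to side $r$. By Hardy's inequality, $\sum r_J[\bv]_J^2\lesssim X+1/\varrho$ over these generations. Hence
\begin{equation}\label{Hout}
|\mathcal O|\gtrsim1,\qquad\int_{\mathcal O}h_r\lesssim H(1/\varrho)+r^{1/\gamma_1}Y\lesssim r^{1/\gamma_1}Y .
\end{equation}

\textbf{From the outlet to the inlet.} Take a band $\{c_0<x_3<1-c_0\}$, with $c_0>0$ dyadic, that contains $\operatorname{supp}a$. In it consider the dyadic cubes $Q$ of side $r/2$ at distance $r/2$ from the union of the four side walls. They form a cylindrical grid in $\Omega_{ext}\cap\{\chi=1\}$. Let $\mathcal D_r$ be the integral of $|\nabla\bv|^2+|\bv|^2/r^2$ over their union. By Hardy's inequality $\sum_r\mathcal D_r\lesssim Y$, so we can choose $r$ with $\mathcal D_r\lesssim Y/|\log r_0|$.

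Apply Lemma \ref{lem:loc}(b) to each pair of adjacent cubes. The discrete $L^1$ Poincar\'e inequality on the grid gives a number $\bar h$ with
\[
\sum_Qr^2|H(p_Q)-\bar h|\lesssim\sum_{Q\sim Q'}r|H(p_Q)-H(p_{Q'})|\lesssim\mathcal D_r+C_*Y^{1/2}.
\]
Each box $W_J$ with $r_J=r$ used above is a union of four of these cubes. So \eqref{Hin} and \eqref{Hout} imply
\[
\mathcal H+\sum_Qr^2H(p_Q)\lesssim\big(r_0^{1/(3\gamma_1)}+|\log r_0|^{-1}\big)Y+C_*Y^{1/2}.
\]

\begin{proof}[Proof of Proposition \ref{prop:diss}]
Fix $r_0$ so small that the last inequality and \eqref{Y} give $Y\le C_*$. All parameters now depend only on the data. We have $X\lesssim1$, and $p_Q\lesssim1$ for some cube $Q\subset\Omega_{ext}$ of side $\gtrsim1$. By \eqref{calm}, the integral of $\rho|\bu|^2+|\nabla\bu|$ over $\{\chi<1\}$ is bounded. Lemma \ref{lem:loc}(a),(d) on $Z=\Omega_{ext}$, with $f=\bv$, gives $p_Z+\fint_Z\rho|\bu|^2\lesssim1+p_Z^{2/3}$. So this quantity is bounded. Finally use \eqref{energy} with $\chi=1$ and $\bV=\bU$.
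\end{proof}

\section{Bounds for the plate}

Fix $\kappa_*>0$ and consider an approximate solution with $\tau>0$ and $\kappa':=\kappa/\tau\ge\kappa_*$. Constants may now depend on $\kappa_*$, but not on $\kappa'$ or $\varepsilon$. Put
\[
A:=2+\kappa'\|\Delta w\|_{L^2},\qquad F_1(x'):=\int_w^1\rho|\bu|^2dx_3,\qquad F_2(x'):=\int_w^1|\nabla\bu|\,dx_3,\qquad F:=F_1+F_2 .
\]
Then $\|w\|_{H^2}+\|g\|_{L^\infty}\lesssim A$. By Proposition \ref{prop:diss}, Cauchy--Schwarz and \eqref{bernis},
\begin{equation}\label{F2}
\|F_2\|_{L^2}\lesssim A^{1/2},\qquad\int_{\{g<c\}}F_2\frac{|\nabla g|}g\lesssim\Big(\int_{\{g<c\}}|\nabla^2g|^2\Big)^{1/4}\lesssim A^{1/2}\quad(c\le\infty).
\end{equation}

We need two formulas for the load. First, let $Q=D\times(z,z+r)\subset\Omega$ be a cube, and let $\psi$ vanish outside $D\cap\Gamma$, with $|\psi|\lesssim r$ and $|\nabla\psi|\lesssim1$. Use the field $\psi\be_3$ below $Q$, and let it decrease linearly to zero across $Q$. This gives
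\begin{equation}\label{column}
\Big|\ell(\psi)+\frac1r\int_Q\psi p\Big|\lesssim\int_DF .
\end{equation}
Second, expand \eqref{load}. In the term $\int\psi\,\VS_{33}/g$, the part containing $\partial_3u_3$ vanishes, since $\bu=0$ at both ends of each vertical segment. In the other part we integrate by parts horizontally and use $\int|\bu|\,dx_3\le gF_2$. This gives
\begin{equation}\label{gapform}
\ell(\psi)=-\int_\Omega\psi\,\frac{p+\rho u_3^2}g+\int_\Gamma(\mathbf f\cdot\nabla\psi+k\psi),\qquad|\mathbf f|\lesssim F,\quad|k|\lesssim F\frac{|\nabla g|}g .
\end{equation}

\subsection{Kinetic energy}

\begin{lemma}\label{lem:kin}
$\|\rho|\bu|^2\|_{L^q(\Omega)}+\|F\|_{L^q}\lesssim A^{2/3}$.
\end{lemma}
\begin{proof}
On $\Omega_{ext}$ use Lemma \ref{lem:loc}(a). Cover the rest of $\Omega$ by Whitney cubes $Q$ of the open set $\{w<x_3<1\}$, with side $r$ a small fraction of the distance to its boundary. Let $K_1=\int_\Omega\rho|\bu|^2$. Each $Q$ contains a cube of comparable side that lies in $\Omega_{ext}$ or projects into $\Gamma$. In the second case use \eqref{column} with a smooth bump $\psi\ge0$ of height $r$. By \eqref{app2}, $-\ell(\psi)\le A\|\Delta\psi\|_{L^2}\lesssim A$. With Lemma \ref{lem:loc}(d), both cases give
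\begin{equation}\label{cubep}
\int_Qp\lesssim A+K_1 .
\end{equation}

On a disc of radius $\varrho=r/A$, $w$ differs from an affine function by $\lesssim A\varrho=r$. So on half of the disc, $w$ is at least its central value minus $Cr$. Hence a fixed dilate $CQ$ contains a vertical cylinder of length $r$ and radius $\gtrsim r/A$ that lies below the graph or above the lid. Let $\tilde\bu$ be $\bu$ cut off near the side walls and extended by zero. It vanishes on this cylinder, whose capacity is $\gtrsim r/\log A$. Poincar\'e's inequality gives $r[\bu]_Q^2\lesssim\log A\int_{CQ}|\nabla\tilde\bu|^2$. By Lemma \ref{lem:loc}(a), for $s=1$ and $s=q$,
\[
\|\rho|\bu|^2\|_{L^s(Q)}\lesssim r^{3/s-3b-1}(A+K_1)^b\log A\int_{CQ}|\nabla\tilde\bu|^2 .
\]
The exponent of $r$ is positive, and the dilates of cubes of one size have bounded overlap. Summing with $s=1$ gives $K_1\lesssim A$. Summing with $s=q$ gives $\|\rho|\bu|^2\|_{L^q}\lesssim A^b\log A$. Finally, $\|F_1\|_{L^q}\lesssim A^{1-1/q+b}\log A\lesssim A^{2/3}$.
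\end{proof}

\subsection{Suction}

Let $r(y)$ be a small constant times the distance from $(y,1)$ to the graph of $w$. This function has a small Lipschitz constant. Choose finitely many squares $D_j=D(y_j,r_j)$, $r_j=r(y_j)$, with bounded overlap, whose halves cover $\overline\Gamma$. Then $g\ge4r_j$ on $D_j$. Take a subordinate partition of unity $\zeta_j$ on $\overline\Gamma$ with $|\nabla\zeta_j|\lesssim1/r_j$ and $\int\zeta_j\gtrsim r_j^2$. Let $Z_j$ be the part of $\Omega$ over $D_j$, and $M_j=\|\nabla\bu\|_{L^2(Z_j)}$. Then $\sum M_j^2\lesssim1$.

\begin{lemma}\label{lem:suction}
$\ell(\psi)\le CA^{2/3}\|\nabla\psi\|_{L^{q'}}$ for $0\le\psi\in W^{1,q'}_0(\Gamma)$.
\end{lemma}
\begin{proof}
We may assume that $\psi$ is Lipschitz. Let $\sigma$ be the normal force on the lid and $\xi=1-x_3$. The field $\psi(x')\be_3$ is solenoidal, so $|\ell(\psi)+\sigma(\psi)|\lesssim\int F|\nabla\psi|$. We must bound $\sigma(\psi)$ from below. Define
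\[
\sigma_0(\zeta):=-\int_\Omega\VS:\nabla\big(\zeta(1-\xi/g)\be_3\big).
\]
As in \eqref{gapform}, $|\sigma_0(\zeta)|\lesssim\int F_2(|\nabla\zeta|+|\zeta||\nabla g|/g)$.

\textbf{Geometry.} Let $D_j^*$ be a fixed dilate of $D_j$ whose concentric half contains a point with $g\lesssim r_j$. Put $e_j=Cr_j^2\|\nabla^2g\|_{3/2,D_j^*}$. By the maximal theorem, $\sum e_j\lesssim A$. There is an affine function $l_j$ with
\[
l_j\le g\le l_j+e_j\ \text{ on }D_j^*,\qquad\|\nabla g-\nabla l_j\|_{L^2(D_j)}\le e_j .
\]
The affine function $l_j+e_j$ is nonnegative on $D_j^*$. It follows that $g+r_j|\nabla l_j|\lesssim r_j+e_j$ there.

\textbf{One square.} We claim that
\begin{equation}\label{one}
\sigma_0(\zeta_j)-\sigma(\zeta_j)\lesssim M_je_j^{1/2}+M_j^2+\int_{D_j}F_2\frac{|\nabla g|}g .
\end{equation}
If $r_j\le e_j+M_j^2$, this follows from Lemma \ref{lem:wall} and the bound for $\sigma_0$.

Otherwise $l_j\approx g\approx r_j$ on $D_j$. Compute $\sigma(\zeta_j)$ with $\bV=\zeta_j(1-\xi/l_j)_+\be_3$. The gradient of $\bV-\zeta_j(1-\xi/g)\be_3$ has squared $L^2$ norm $\lesssim e_j^2/r_j$ on $\{\xi<l_j\}$, and $\lesssim e_j$ on $\{l_j<\xi<g\}$. So the viscous term equals $\sigma_0(\zeta_j)+O(M_je_j^{1/2})$. With $Z=Z_j\cap\{\xi<l_j\}$, the other terms are at least
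\[
\frac c{r_j}\int_Z\zeta_jp-\frac C{r_j}\int_Z\rho|\bu|^2 .
\]
The set $Z$ is convex with bounded eccentricity, and $[\bu]_Z^2\lesssim M_j^2/r_j\le1$. By Lemma \ref{lem:loc}(a), the last display is nonnegative if $r_jp_Z$ exceeds a large constant. If it does not, the display is at least $-Cr_jR(C/r_j)M_j^2\ge-CM_j^2$. This proves \eqref{one}. The right sides of \eqref{one} sum to at most $CA^{1/2}$.

\textbf{Summation.} Let $\psi_j=\inf_{D_j}\psi$ and $\tilde\psi=\sum\psi_j\zeta_j$. Let $\mathcal N^3$ be the maximal function of $|\nabla\psi|^3$. By Morrey's inequality, the gradients of $\tilde\psi$ and of $(\psi-\psi_j)\zeta_j$ are $\lesssim\mathcal N$, and $\psi-\psi_j\lesssim r_j\mathcal N$ on $D_j$. Extend $(\psi-\psi_j)\zeta_j\ge0$ by the profile $(1-\xi/r_j)_+$ and drop the positive pressure term. With \eqref{one} we get
\[
\sigma(\psi)\ge\sigma_0(\tilde\psi)-CA^{1/2}\|\psi\|_{L^\infty}-C\int F\mathcal N .
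\]
Since $q'>3$, the result follows from Lemma \ref{lem:kin} and \eqref{F2}.
\end{proof}

\subsection{Bending energy}

Let $d$ be the distance to $\partial\Gamma$, and $G$ the Green function of the clamped plate. It need not be positive. However, Grunau, Robert and Sweers \cite[Theorem 1]{GRS} proved that in every smooth bounded planar domain there are $c_1\ge0$ and $c_2>0$ with
\begin{equation}\label{GRS}
G(x,y)+c_1d(x)^2d(y)^2\ge c_2\,d(x)d(y)\min\Big\{1,\frac{d(x)d(y)}{|x-y|^2}\Big\}.
\end{equation}

\begin{proposition}\label{prop:A}
$A\lesssim1$.
\end{proposition}
\begin{proof}
\textbf{Step 1: decomposition.} By Lemma \ref{lem:suction} and the Hahn--Banach theorem, there is $\mathbf f_0$ with $\|\mathbf f_0\|_{L^q}\lesssim A^{2/3}$ and $\ell\le\divg\mathbf f_0$. Thus $\pi:=\divg\mathbf f_0-\ell+\rr$ is a nonnegative measure on $\Gamma$, and
\[
\kappa'w=z-G\pi,\qquad\|z\|_{W^{3,q}}\lesssim A^{2/3},\qquad\|\pi\|_{H^{-2}}\lesssim A .
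\]
Testing $\pi$ with smoothed and truncated versions of $d^2$ gives
\begin{equation}\label{moment}
m:=\int d^2\,d\pi\lesssim A,\qquad\int_{\{d<t\}}d^2\,d\pi\lesssim t^{1/2}A .
\end{equation}
By \eqref{GRS}, $w\lesssim A^{2/3}d+Ad^2$. So $w\le\frac12$ where $d\le2d_0$, with $d_0:=cA^{-2/3}$.

\textbf{Step 2: vented points.} For $y\in\partial\Gamma$, let $\mathsf M(y)$ be the supremum of $|\nabla^2z|$ on the inner normal segment of a fixed small length. Then $\|\mathsf M\|_{L^q(\partial\Gamma)}\lesssim A^{2/3}$. Fix a small $d_*>0$. For $d(x)\le d_*$, let $\mathsf M_x$ be the mean of $\mathsf M$ over the arc of radius $20d(x)$ around the boundary point nearest to $x$. For $x\in\Gamma$ let $D_x=D(x,c\max\{d(x),d_0\})$, with $c$ small. Call $x$ \emph{vented} if $d(x)\le d_0$, or if $d(x)\le d_*$ and
\begin{equation}\label{vent}
G\pi\ge C_1\mathsf M_x\,d^2\quad\text{on }\Gamma\cap D(x,4d(x)),
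\end{equation}
where $C_1$ is a large constant. We claim that above a vented point there is a cube $Q\subset\{x_3>\frac12\}$ with base $D_x$ and $p_Q\lesssim A^{3/4}$.

Suppose $d(x)>d_0$. By the weak maximal inequality, there is $y\in\partial\Gamma$, within $d(x)$ of the point nearest to $x$, around which all means of $\mathsf M$ over arcs of radius at most $10d(x)$ are $\lesssim\mathsf M_x$. Since $z$ is clamped and $W^{2,1}\subset L^\infty$, for $t\le4d(x)$ we have
\[
\sup_{\Gamma\cap D(y,t)}|z|\lesssim\int_{\Gamma\cap D(y,t)}|\nabla^2z|\lesssim t^2\mathsf M_x .
\]
By \eqref{vent}, $w\le0$ on a truncated cone with vertex $y$ that contains $D_x$.

For every vented $x$ we can therefore join $D_x$ to a square of fixed size outside $\Gamma$ by a chain of $\lesssim\log A$ squares. The chain runs down the cone, crosses the collar $\{d\le2d_0\}$, and continues along the outer normal. Its squares have sides $r_i\gtrsim d_0$, consecutive ones overlap in a fixed proportion, and $w\le\frac12$ on all of them.

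Let $Q_i$ be the cubes over these squares with bottom at a common height $h\in(\frac12,\frac34)$. In two dimensions, the mean of $|f|^2$ over a square of side $r$ is $\lesssim\log(2/r)\|f\|^2_{H^1}$. So $\int[\bu]^2_{Q_i}dh\lesssim\log A$, and for some $h$ we have $\sum_i[\bu]^2_{Q_i}\lesssim\log^2A$. The last cube has bounded mean pressure by Proposition \ref{prop:diss}. Lemma \ref{lem:loc}(b) gives $H(p_Q)\lesssim H(A^{2/3})\log^2A$, and \eqref{RH} proves the claim.

The reaction vanishes on $D_x$. So \eqref{column}, applied to $d$ times a cutoff, yields
\begin{equation}\label{ventload}
\int_{\frac12D_x}d\,d\pi\lesssim A^{3/4}|D_x|+\int_{D_x}(F+|\mathbf f_0|)\qquad\text{for vented }x .
\end{equation}

\textbf{Step 3: $A\lesssim A^{3/4}+m$.} Cover $\Gamma$ by the halves of squares $D_x$ with bounded overlap. Let $\|\psi\|_{H^2_0}\le1$. Then $|\psi|\lesssim d$, so by \eqref{ventload} the vented squares contribute $\lesssim A^{3/4}$ to $\int|\psi|\,d\pi$.

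Let $x$ not be vented. By \eqref{GRS}, $G\pi\ge(c\,\pi(D_x)-c_1m)d^2$ on $\Gamma\cap D(x,4d(x))$. Hence $\pi(D_x)\lesssim\mathsf M_x+m$ if $d(x)\le d_*$. If $d(x)>d_*$, then $\pi(D_x)\lesssim m$ trivially. By H\"older's inequality, the sum of $d(x)^2\mathsf M_x^2$ over the squares with $d(x)\approx t$ is $\lesssim t^{2-2/q}A^{4/3}$. Thus $\sum d(x)^2\pi(D_x)^2\lesssim A^{4/3}+m^2$ over the squares that are not vented. For the same squares, Hardy's inequality gives $\sum d(x)^{-2}\sup_{D_x}|\psi|^2\lesssim1$. We conclude that $\|\pi\|_{H^{-2}}\lesssim A^{3/4}+m$, and the assertion follows.

\textbf{Step 4: blow-up.} Suppose that $A_n\to\infty$ along a sequence of approximate solutions. By Step 3, $m_n\gtrsim A_n$. Pass to a subsequence along which $\kappa_n'w_n/A_n\to W$ uniformly and weakly in $H^2_0$, and $\kappa_n'(1-\varepsilon_n)/A_n\to h\in[0,\infty]$. Then $W\le h$ and $\Delta^2W=-\bar\pi$, where $\bar\pi=\lim\pi_n/A_n\ge0$.

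Let $Y_n=G(1_{\{d\ge t\}}\pi_n)/A_n$ with $t$ small, and let $\omega$ solve $-\Delta\omega=1$ with zero boundary values. Green's identity, $\int\Delta Y_n=0$ and \eqref{moment} give
\[
\int_{\partial\Gamma}\Delta Y_n\,|\partial_\nu\omega|=\frac1{A_n}\int_{\{d\ge t\}}\omega\,d\pi_n\ge c,
\]
with $c>0$ independent of $t$. For fixed $t$, the $Y_n$ are bounded in $C^3$ near $\partial\Gamma$. So, along a subsequence, $Y_n\ge2c'd^2$ in a fixed neighbourhood of some boundary point, with $c'>0$ independent of $t$. By \eqref{GRS} and \eqref{moment}, the rest of $G\pi_n/A_n$ is at least $-Ct^{1/2}d^2$. Choosing $t$ small, we have $G\pi_n\ge c'A_nd^2$ in this neighbourhood. Fix a point $x_0$ of it close to that boundary point. Then $W(x_0)<0$. Since $\mathsf M_{x_0}=O(A_n^{2/3})$, the point $x_0$ is vented for large $n$.

Let $O$ be the component of $\{x\in\Gamma:W<h\}$ containing $x_0$. On a compact connected subset of $O$, for large $n$, the reaction vanishes and the gap is bounded below. Starting from the cube above $x_0$, a fixed number of applications of Lemma \ref{lem:loc}(b) shows that $p_Q=O(A_n^{3/4})$ for cubes of a fixed size under the lid over this set. By \eqref{column} and Lemma \ref{lem:kin}, $\bar\pi=0$ in $O$.

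Define $\widetilde W=W$ in $O$ and $\widetilde W=h$ in $\Gamma\setminus O$. If $h=\infty$, then $O=\Gamma$. If $h>0$, then $O$ contains a collar of the connected boundary $\partial\Gamma$. For finite $h$, put $V=h-W\ge0$. By \eqref{bernis}, the truncations $h-V\vartheta(kV)1_O$ are bounded in $H^2_0(\Gamma)$ for large $k$. They converge to $\widetilde W$, and they equal $h$ on the support of $\bar\pi$. Testing $\Delta^2W=-\bar\pi$ with them gives
\[
\int_\Gamma|\Delta\widetilde W|^2=\int_\Gamma\Delta W\Delta\widetilde W\le0 .
\]
The same inequality is immediate for $h=\infty$. So $\widetilde W=0$, which contradicts $W(x_0)<0$.
\end{proof}

\subsection{The closing gap}

\begin{proposition}\label{prop:gap}
With $\alpha=2-2b>\frac23$, for all $c>0$,
\begin{equation}\label{final}
\kappa'\|w\|_{W^{3,q}}+\|\rho|\bu|^2\|_{L^q(\Omega)}+\int_\Omega\frac{p+\rho u_3^2}g\lesssim1,\qquad\int_{\{g<c\}}F_1\frac{|\nabla g|}g\lesssim c^{\alpha-2/3}.
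\end{equation}
Moreover $\|p\|_{L^q(\Omega\cap\{g>c\})}\le C(c)$.
\end{proposition}
\begin{proof}
Now $d_0$ can be taken to be a fixed number. Ne\v cas' inequality bounds $p$ in $L^q$ on the part of $\{x_3>\frac12\}$ that lies over the exterior of $\Gamma$ and the collar $\{d<2d_0\}$. Using fields $\psi\be_3$ cut off in $\frac12<x_3<1$, we see that $\ell$ is bounded in $W^{-1,q}$ in this collar. Away from $\partial\Gamma$ the measure $\pi$ has bounded mass. Hence $\kappa'\|w\|_{W^{3,q}}\lesssim1$.

In particular $w$ is uniformly Lipschitz. So $g\approx r_j$ on $D_j$, and the domains $Z_j/r_j$ are uniformly Lipschitz. Ne\v cas' inequality and \eqref{cubep} give the $L^q$ bound for $p$.

Let $\mathcal K=2+\int F|\nabla g|/g$, which is finite. Test \eqref{app2} with a fixed cutoff equal to $1$ on $\{d\ge d_0\}$, and use \eqref{gapform}. This gives
\[
\rr(\Gamma)+\int_\Omega\frac{p+\rho u_3^2}g\lesssim\mathcal K .
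\]
So $p_{Z_j}\lesssim\mathcal K/r_j^2$, and Lemma \ref{lem:loc}(a) yields
\begin{equation}\label{F1}
r_j^2\|F_1\|_{q,D_j}\lesssim\mathcal K^br_j^\alpha M_j^2 .
\end{equation}

We next bound the slope where the gap is small. Let $g(x)\le\varrho$ and $|x-y|\le\varrho$, with $\varrho$ small. Represent $\nabla w(x)-\nabla w(y)$ by means of the fundamental solution $\frac1{8\pi}|x|^2\log|x|$ and the fixed cutoff. Up to $O(\varrho)$, each component equals $\langle\Delta^2w,\psi\rangle$, where
\[
|\psi|\lesssim\varrho|\log\varrho|,\qquad|\nabla\psi|\lesssim\log\Big(1+\frac\varrho{|\cdot-x|}\Big)+\log\Big(1+\frac\varrho{|\cdot-y|}\Big).
\]
A square $D_j$ with $r_j\gg\varrho$ is at distance $\gtrsim r_j$ from $x$. Hence $\|\nabla\psi\|_{q',D_j}\lesssim\log(1+\varrho/r_j)\lesssim(\varrho/r_j)^\alpha$ for all $j$. Also $\|\nabla\psi\|_{L^2}\lesssim\varrho|\log\varrho|$. From \eqref{gapform}, \eqref{F1} and \eqref{F2},
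\[
|\nabla w(x)-\nabla w(y)|\lesssim\mathcal K\varrho|\log\varrho|+\mathcal K^b\varrho^\alpha .
\]
Put $\mathcal K'=\mathcal K\log\mathcal K$. When $\mathcal K'\varrho\le1$, the right side is $\lesssim(\mathcal K'\varrho)^{1/2}$. Since $g\ge0$, it follows that $|\nabla g(x)|\lesssim g(x)/\varrho+(\mathcal K'\varrho)^{1/2}$. If $\mathcal K'g(x)$ is small, choose $\varrho=g(x)^{2/3}\mathcal K'^{-1/3}$. Otherwise use the Lipschitz bound. In both cases $|\nabla g|\lesssim(\mathcal K'g)^{1/3}$. By \eqref{F1},
\[
\int_{\{g<c\}}F_1\frac{|\nabla g|}g\lesssim\mathcal K^b\mathcal K'^{1/3}c^{\alpha-2/3}.
\]
With \eqref{F2}, this gives $\mathcal K\lesssim\mathcal K^{b+1/3}\log\mathcal K$. Since $b<\frac23$, we get $\mathcal K\lesssim1$, and \eqref{final} follows.
\end{proof}

\section{Existence of a weak solution: Proof of Theorem \ref{main}}

\textbf{Removing $\tau$.} Let $\kappa\ge\kappa_*$. By Proposition \ref{prop:gap}, every approximate solution with $\tau>0$ satisfies $E+\|w\|_{C^1}\le C_0$, with $C_0$ independent of $\varepsilon$ and $\tau$. Apply Proposition \ref{prop:app} with $K=K_0+C_0+1$. Then $\tau>0$, and \eqref{tau} gives $\tau=1$. Denote these solutions by $(\rho_\varepsilon,\bu_\varepsilon,w_\varepsilon)$, with $\rho_\varepsilon$ and $\bu_\varepsilon$ extended by zero below the graph.

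\textbf{Limit $\varepsilon\to0$.} By Propositions \ref{prop:diss} and \ref{prop:gap}, along a subsequence,
\[
w_\varepsilon\to w\ \text{ in }C^1\cap H^2,\qquad\bu_\varepsilon\rightharpoonup\bu\ \text{ in }H^1,\qquad\rho_\varepsilon\rightharpoonup\rho\ \text{ in }L^\gamma .
\]
The limit $\bu$ vanishes below the graph of $w$, so $\bu-\bU\in H^1_0(\OO(w))$ by Hardy's inequality. Over each set $\{g>c\}$, the term $\varepsilon\rho_\varepsilon^{\gamma_1}$ is bounded in $L^q$ and tends to zero in measure. It therefore tends to zero in $L^s$ there, for $s<q$.

Lemma \ref{lem:comp}(i), with $p=\rho^\gamma$, shows that $\rho_\varepsilon\to\rho$ almost everywhere along a subsequence. Hence $\TT_\varepsilon\rightharpoonup\TT$ in $L^q$ over each set $\{g>c\}$, up to the boundary. This gives items 1 and 2 of Definition \ref{def:weak}, the stated bounds, and $\divg\TT=0$. It also gives $\kappa\Delta^2w=\ell$ on $\{w<1\}$. Item 3 follows, because $\bphi$ differs from the field in \eqref{load} by a Lipschitz field that vanishes on $\partial\OO(w)$ and near the contact set.

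\textbf{The contact force.} By Fatou's lemma and \eqref{bernis}, $(p+\rho u_3^2)/g$ and $F|\nabla g|/g$ are integrable in the limit. Moreover $|\nabla\vartheta(g/c)|\lesssim|\nabla g|/g$. Formula \eqref{gapform} and dominated convergence show that
\[
\bar\ell(\psi):=\lim_{c\to0}\ell\big(\psi\,\vartheta(g/c)\big)
\]
exists and defines a distribution on $\Gamma$.

Let $0\le\psi\in C_c^\infty(\Gamma)$. In \eqref{app2}, split $\psi$ by means of $\vartheta(g_\varepsilon/c)$. For the part supported in $\{g_\varepsilon\le2c\}$, use \eqref{gapform} and drop its first term. This gives
\[
\kappa\int_\Gamma\Delta w_\varepsilon\Delta\psi\le\ell_\varepsilon\big(\psi\,\vartheta(g_\varepsilon/c)\big)+C(\psi)\int_{\{g_\varepsilon<2c\}}F_\varepsilon\Big(1+\frac{|\nabla g_\varepsilon|}{g_\varepsilon}\Big).
\]
Let $\varepsilon\to0$ and then $c\to0$. The fluid over $\{g_\varepsilon<2c\}$ has volume at most $2c$, so the integral of $F_\varepsilon$ tends to zero by the $L^q$ bounds. The weighted kinetic term tends to zero by \eqref{final}. The weighted viscous term tends to zero by \eqref{F2}, because $g_\varepsilon\to g$ in $H^2$ and $\nabla^2g=0$ almost everywhere on $\{g=0\}$.

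Thus $\rr:=\bar\ell-\kappa\Delta^2w$ is a nonnegative distribution supported in the compact set $\{w=1\}$. It is therefore a finite measure, which proves item 4. Finally, $\|w\|_{L^\infty}\le C/\kappa$ for $\kappa\ge1$, so there is no contact for large $\kappa$. \qed

\end{document}
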